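\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\vo}{vo}
\DeclareMathOperator{\trop}{trop}

\title[Theta constants and ordinary reduction]{Theta constants and ordinary reduction over $2$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a principally polarised abelian variety of dimension $g$ over a $2$-adic field has potentially ordinary reduction if and only if all but $2^g$ of its theta constants are divisible by twice the largest one. In this case the valuations of the theta constants determine the toric rank. For any semistable curve whose reduction has ordinary components, they also give the order of the component group of the Jacobian in closed form.
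\end{abstract}

\maketitle

\section{Introduction}

Over a $p$-adic field with $p$ odd, the stable reduction of a hyperelliptic curve $y^2=f(x)$ can be read off from the valuations of the differences of the roots of $f$, its `cluster picture' \cite{DDMM}. For $p=2$ this fails, and one needs finer data \cite{FY,GP}. Dokchitser and Morgan \cite{DM} found a class of $2$-adic curves for which the recipe survives. The roots come in pairs at distance at most $|4|$, the reduction is ordinary, and one subtracts $v(4)$ from the depth of each pair before applying the rules for odd $p$. They suggested that a description of this kind should exist whenever the components of the stable reduction are ordinary.

We show that this phenomenon is not special to hyperelliptic curves, or even to Jacobians. The general substitute for the cluster picture is the list of valuations of the theta constants. In every dimension this list detects ordinary reduction, and after subtracting a constant it describes the degeneration. For hyperelliptic curves it is computed from the roots by Thomae's formula, and for plane quartics from the bitangents by Weber's formula.

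\subsection{A criterion for ordinary reduction}
Let $K$ be a finite extension of $\Q_2$ with normalised valuation $v$, and let $A/K$ be a principally polarised abelian variety of dimension $g\geq1$. Over a finite extension of $K$, the reduction of $A$ is an extension of an abelian variety by a torus. We call $A$ \emph{potentially ordinary} if this abelian variety is ordinary (possibly zero). A Jacobian is potentially ordinary exactly when the normalisation of the stable reduction of the curve is a disjoint union of ordinary curves.

\begin{notation}\label{not:vm}
Fix an isomorphism of fields $\bar K\cong\C$. Let $\theta_m$ be the theta constants of $A$, where $m$ runs over the $4^g$ half-integral characteristics. These form a torsor under $A[2]$. Put
\[
v_m=v(\theta_m^8)-\min_{m'}v(\theta_{m'}^8)\in[0,\infty],\qquad S=\{m: v_m=0\}.
\]
Let $G\subseteq A[2]$ be the kernel of reduction, that is, the $2$-torsion of the formal group of the semistable model.
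\end{notation}

\begin{theorem}\label{thm:main}
The abelian variety $A$ is potentially ordinary if and only if $v_m<v(256)$ for at most $2^g$ characteristics $m$. In that case these characteristics are the elements of $S$, there are exactly $2^g$ of them, and they form a coset of $G$.
\end{theorem}

The criterion can be put in terms of invariants. Let $s_k$ be the $k$-th elementary symmetric function of the $\theta_m^8$, a Siegel modular form of level one and weight $4k$.

\begin{corollary}\label{cor:inv}
Put $N=2^g$. Then $A$ is potentially ordinary if and only if $s_N\neq0$ and
\[
v\big(s_k^N/s_N^k\big)\geq N\max(k-N,0)\,v(256)\qquad\text{for all }k\geq1 .
\]
\end{corollary}

\begin{example}
For $g=1$ we have $(s_1,s_2,s_3)=(2E_4,E_4^2,256\Delta)$, and the corollary is the familiar condition $v(j)\leq0$. Products of elliptic curves show that the constant $256$ cannot be changed in any dimension.
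\end{example}

\begin{remark}\label{rem:history}
Congruences for the theta constants of a variety \emph{already known} to have good ordinary reduction go back to Mestre's $2$-adic arithmetic-geometric mean \cite{Mes}. They were developed by Ritzenthaler, Lercier--Lubicz and Carls \cite{Rit,LL,Car}, and we use the same duplication formulae. To our knowledge the converse, and the fact that valuations alone suffice, are new in general dimension. For curves of genus $2$, criteria in terms of Igusa invariants are due to Liu \cite{Liu}. Theta constants are used to study the reduction of plane quartics in \cite{LLLR}.
\end{remark}

\subsection{The special fibre}
Let $Y$ be the period lattice in the Raynaud uniformisation of $A$. Its rank is the potential toric rank of $A$. It carries a positive definite quadratic form $Q$, the monodromy pairing, scaled so that $Q(1)=v(q)$ for a Tate curve. There is a canonical surjection $A[2]\to Y/2Y$, $t\mapsto\bar t$, which kills $G$. Following Conway and Sloane \cite{CS}, the \emph{vonorm} of $t$ is
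\[
\vo(t)=\min\{Q(y): y\in Y,\ y\equiv \bar t \bmod 2Y\}.
\]

\begin{notation}\label{not:d}
Suppose that $A$ is potentially ordinary. For $0\neq t\in A[2]/G$ put
\[
n(t)=\min_{m\in S}v_{m+t}-v(256),
\]
which is non-negative by Theorem \ref{thm:main}. For $t\in A[2]/G$ let $d(t)$ be the least value of $n(t_1)+\dots+n(t_r)$ over all ways of writing $t=t_1+\dots+t_r$ with $r\geq 0$ and $t_i\neq0$. We also regard $d$ as a function on $A[2]$.
\end{notation}

\begin{theorem}\label{thm:fibre}
If $A$ is potentially ordinary then $\vo(t)=d(t)$ for all $t\in A[2]$. In particular the potential toric rank of $A$ is
\[
g-\dim_{\F_2}\big\langle\, t\in A[2]/G:\ t\neq 0,\ n(t)=0\,\big\rangle .
\]
\end{theorem}

Now let $C/K$ be a semistable curve with Jacobian $A$. Let $\Gamma$ be the dual graph of the geometric special fibre of its stable model, and let $\ell_e$ be the thickness of the node corresponding to an edge $e$. Then $Y=H_1(\Gamma,\Z)$. Each edge gives a character $\chi_e:A[2]\to\{\pm1\}$, with $\chi_e(t)=-1$ when $e$ occurs in the cycle $\bar t$. This character is trivial only for separating edges. Two distinct non-separating edges give the same character exactly when removing both disconnects $\Gamma$.

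\begin{corollary}\label{cor:graph}
Suppose that the normalisations of the components of the stable reduction of $C$ are ordinary. For a non-trivial character $\chi$ of $A[2]/G$ put
\[
\ell_\chi=-2^{1-g}\sum_{t\in A[2]/G}\chi(t)\,d(t).
\]
Then $\ell_\chi=\sum_{\chi_e=\chi}\ell_e$. The geometric component group of the N\'eron model of $A$ has order $\sum_{B}\prod_{\chi\in B}\ell_\chi$, where $B$ runs over the maximal $\F_2$-independent subsets of $\{\chi:\ell_\chi\neq0\}$.
\end{corollary}

The recovery of edge lengths from vonorms by a Fourier transform is taken from \cite{CS,CKS}. What is new is the exact formula for the vonorms at $p=2$.

\begin{example}
Let $C:y^2=cf(x)$ be one of the curves of \cite{DM}. The roots of $f$ form $g+1$ pairs, the two roots in the $i$-th pair differ by an element of valuation $n_i\geq v(4)$, and all other differences are units. By Thomae's formula the non-zero $\theta_m^8$ are proportional to $\mathrm{disc}(T)\,\mathrm{disc}(T')$, where $\{T,T'\}$ runs over the partitions of the roots into two sets of size $g+1$. So $v_m=\sum_{i\in I}2n_i$, where $I$ is the set of pairs which the partition does not separate.

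The set $I$ has even size, and it is empty for exactly $2^g$ partitions. For all others $v_m\geq v(256)$, so the Jacobian is potentially ordinary. The group $A[2]/G$ is the group of even-sized sets $I$, and with $\ell_i=2(n_i-v(4))$ we find
\[
n(I)=\sum_{i\in I}\ell_i+(|I|-2)\,v(16),\qquad d(I)=\sum_{i\in I}\ell_i .
\]
These are the vonorms of the graph with two vertices joined by edges of lengths $\ell_1,\dots,\ell_{g+1}$, edges of length $0$ being contracted. This agrees with the thicknesses found in \cite[\S1.2]{DM}. It also shows that $d$ cannot be replaced by $n$ in Theorem \ref{thm:fibre}.
\end{example}

\subsection{The root number}
Local comparisons in the parity conjecture are hardest at $2$; see \cite{DMa,Geh}. For potentially ordinary varieties, theta constants also give the root number. Choose a period matrix $\tau$ for which $G=\frac12\Z^g/\Z^g$. Let $\omega\neq0$ be a regular $g$-form on $A$ defined over $K$, write $\omega=\Omega\cdot(2\pi i)^g dz_1\wedge\dots\wedge dz_g$, and put
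\[
D=2^{-g}\,\Omega^{-2}\sum_{b\in\F_2^g}\theta_{0,b}(\tau)^4 .
\]

\begin{proposition}\label{prop:root}
Suppose that $A$ is potentially ordinary. Then $D\in K^\times$, and
\[
w(A/K)=(-1)^s\,(-1,D)_K .
\]
Here $(\ ,\ )_K$ is the Hilbert symbol and $s$ is the rank of the Galois invariants of $Y$, so $s=0$ for potentially good reduction.
\end{proposition}

\subsection{Non-ordinary reduction}
Without the ordinary hypothesis the $v_m$ do not determine the toric rank, because for curves of genus $2$ the cluster picture does not \cite{FY,GP}. We do not obtain a closed formula in this case, only a limit formula with an explicit error. Put $\delta_A(t)=\min_m(v_m+v_{m+t})$.

\begin{proposition}\label{prop:general}
Let $A$ be arbitrary and let $k\geq0$. Let $\phi:A\to A'$ run over the isogenies over $\bar K$ to principally polarised varieties which multiply the polarisation by $2^k$. Then for all $t\in A[2]$,
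\[
\Big|\vo(t)-2^{-k}\max_\phi\,\delta_{A'}(\phi t)\Big|\leq 2^{-k}g\,v(256).
\]
\end{proposition}

\subsection{Layout}
Section \ref{sec:theta} recalls the theta identities and the facts on uniformisation that we need, and derives estimates valid for every $A$. Section \ref{sec:proofs} contains the proofs. The main step is Lemma \ref{lem:ascent}, which shows that the hypothesis of Theorem \ref{thm:main} passes from $A$ to a suitable quotient. Certain error terms double under this passage. Being uniformly bounded, they must vanish.

\subsection{Notation and conventions}
Through the isomorphism $\bar K\cong\C$ we regard $v$ as a valuation on $\C$, and complex abelian varieties as varieties over $\bar K$. An element is \emph{integral} if its valuation is non-negative, and congruences refer to this notion.

For $\tau$ in the Siegel upper half space put $A_\tau=\C^g/(\Z^g+\tau\Z^g)$. We call $\tau$ a \emph{period matrix} of $A$ if an isomorphism $A\cong A_\tau$ of polarised varieties is given. Elements of $\F_2^g$ are represented by vectors with entries $0$ and $1$. For $m=(a,b)\in\F_2^g\times\F_2^g$ put $t_m=(\tau a+b)/2\in A_\tau[2]$ and
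\[
\theta_m(z,\tau)=\theta_{a,b}(z,\tau)=\sum_{u\in\Z^g+a/2}\exp\big(\pi i\,u^T\tau u+2\pi i\,u^T(z+b/2)\big).
\]
We write $\theta_m(\tau)=\theta_m(0,\tau)$ and $\theta_0=\theta_{0,0}$. The constant $\theta_{a,b}(\tau)$ vanishes when $a\cdot b$ is odd. Finally, $F:A_\tau\to A_{2\tau}$ is the isogeny $z\mapsto 2z$, with kernel $G_\tau=\{t_{0,b}\}=\frac12\Z^g/\Z^g$.

\section{Theta functions and their valuations}\label{sec:theta}

\subsection{Classical identities}\label{ss:identities}
We refer to \cite{Igu,Mum}. Changing the period matrix multiplies the $\theta_m(\tau)^8$ by a common factor and permutes them. The permutation is an affine map, whose linear part is the change of basis on $A[2]$. When $\tau'^{-1}=\tau^{-1}+C$ with $C$ integral and symmetric, it is
\begin{equation}\label{eq:perm}
(a,b)\longmapsto(a+Cb+\mathrm{diag}\,C,\ b).
\end{equation}

Put $X_c(z)=\theta_{c,0}(2z,2\tau)$. The addition formula is
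\begin{equation}\label{eq:add}
\theta_{a,b}(z+w,\tau)\,\theta_{a,b}(z-w,\tau)=\sum_{c\in\F_2^g}(-1)^{b\cdot c}X_c(z)X_{c+a}(w).
\end{equation}
Riemann's formula, at the points $z+t_j$, $z-t_j$, $z$, $z$, gives for each characteristic $j$
\begin{equation}\label{eq:riemann}
2^g\,\theta_0(z,\tau)^2\,\theta_j(z,\tau)^2=\sum_m\pm\,\theta_m(2z,\tau)\,\theta_m(\tau)\,\theta_{m+j}(\tau)^2 .
\end{equation}
We also need a form of Riemann's relations in which no power of $2$ appears. If $b_1,\dots,b_4,e\in\F_2^g$ and $\sum b_i=0$, then
\begin{equation}\label{eq:quartic}
\sum_{a}\pm\prod_{i=1}^4\theta_{a,b_i}(\tau)=\sum_a\pm\prod_{i=1}^4\theta_{a,b_i+e}(\tau),
\end{equation}
where the terms with $a=0$ have sign $+$. Indeed, the lattice $\Z^4\cup(\Z+\frac12)^4$ is stable under the reflection $z_i\mapsto z_i-\frac12\sum_k z_k$. Hence the function $\sum_a\prod_i\theta_{a,0}(z_i,\tau)$ is invariant under it. Lift the $b_i$ to integer vectors with sum $0$, and evaluate at $\frac12(b_1+2e,b_2,b_3,b_4)$.

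\subsection{Uniformisation}
The function $\theta_m(z,\tau)$ is a section of a symmetric line bundle $L_m$ on $A=A_\tau$, rigidified by evaluation at $z=0$. A rigidified symmetric line bundle $L$ has a canonical metric on the Berkovich space $A^{an}$ over $\C_2$, for which the rigidified isomorphism $[2]^*L\cong L^{4}$ is an isometry. These metrics are compatible with tensor products and with pullback by homomorphisms. We write $v(s(z))$ for the valuation of a section $s$ at $z$ in this metric. Thus we may take valuations in \eqref{eq:add} and \eqref{eq:riemann}, and at $z=0$ we recover the usual valuation.

Put
\[
\alpha(\tau)=\inf_z v(\theta_0(z,\tau)),\qquad \lambda(z)=v(\theta_0(z,\tau))-\alpha(\tau)\geq0 .
\]
Let $A^1\subset A(\bar K)$ be the group of points of the formal group of the semistable model. Homomorphisms preserve these subgroups. We use the following facts from the theory of uniformisation: see \cite{BL,FC} for the first three and \cite{FRSS,dJS} for the last.

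\begin{enumerate}
\item[(U1)] The formal group has height at least $g$, with equality exactly when $A$ is potentially ordinary. In that case it is isomorphic to $\hat{\mathbb G}_m^g$ over $\mathcal O_{\C_2}$, and $A^1[2^k]$ is maximal isotropic in $A[2^k]$.
\item[(U2)] Each coset of $A^1$ is an open unit polydisc, on which $L$ has an analytic generator of constant valuation.
\item[(U3)] There is a homomorphism $\trop:A(\bar K)\to\Sigma=(Y\otimes\R)/Y$, extending continuously to $A^{an}$. It kills $A^1$ and sends $t\in A[2]$ to $\bar t/2$. Its kernel on $A[2^k]$ contains a maximal isotropic subgroup.
\item[(U4)] For $\nu\in\Sigma$ let $\Psi(\nu)$ be the least value of $Q$ on a lift of $\nu$. There is $\kappa\in\Sigma$ such that $\lambda(z)\geq\frac12\Psi(\trop z+\kappa)$ on $A^{an}$. Equality holds on the skeleton, which maps bijectively to $\Sigma$ and is stable under translation by $A(\bar K)$.
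\end{enumerate}

As $\lambda$ is even, $2\kappa=0$. A power series on the open polydisc whose absolute value attains its supremum has constant absolute value. So (U2) gives
\begin{equation}\label{eq:coset}
\lambda(z)=0\ \Longrightarrow\ \lambda=0\text{ on }z+A^1 .
\end{equation}

Let $\phi:A\to A'$ be an isogeny multiplying the polarisation by $2^k$. It induces an injection $Y\to Y'$ multiplying $Q$ by $2^k$. If $\trop$ kills $\ker\phi$, then $\ker\phi$ lifts to a finite subgroup of the Raynaud extension, and $Y\to Y'$ is bijective. Since $\vo(t)=4\Psi(\trop t)$, we get
\begin{equation}\label{eq:isog}
\vo(\phi t)\leq2^k\vo(t),\quad\text{with equality if }\trop(\ker\phi)=0 .
\end{equation}
Note also that $\Psi$ is subadditive on $\Sigma[2]$, and hence $\vo$ is subadditive on $A[2]$. Indeed, if $y,y'$ lift two points of $\Sigma[2]$ then both $y\pm y'$ lift their sum, and $Q(y+y')+Q(y-y')=2Q(y)+2Q(y')$.

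\begin{lemma}\label{lem:translate}
We have $v(\theta_m(z,\tau))=\alpha(\tau)+\lambda(z+t_m)$ for all $m$ and $z$.
\end{lemma}

\begin{proof}
Let $m=(a,b)$ and $M=L_0^2$. The operator
\[
s(z)\mapsto\exp(\pi i\,a^T\tau a/2+2\pi i\,a^Tz)\,s(z+t_m)
\]
is an automorphism of $M$ of finite order lying over translation by $t_m$. It sends $\theta_0^2$ to $\pm\theta_m^2$. Its fourth tensor power is a scalar multiple of the natural action of $t_m$ on $M^4=[2]^*M$, which is an isometry. So it changes valuations by a constant, and this constant is zero because the order is finite.
\end{proof}

\subsection{Uniform estimates}
Put $\mu(A)=\min_m\lambda(t_m)$. This does not depend on $\tau$, since the symmetric theta divisors are translates of each other by $2$-torsion points. By Lemma \ref{lem:translate},
\[
v_m=8\big(\lambda(t_m)-\mu(A)\big).
\]
The first part of the next lemma is an instance of the standard comparison of naive and canonical local heights; cf.\ \cite{Sto}.

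\begin{lemma}\label{lem:bounds}
For every $A$ and every $t\in A[2]$ we have
\begin{enumerate}
\item $0\leq3\mu(A)\leq g\,v(2)$, and
\item $|\delta_A(t)-\vo(t)|\leq g\,v(256)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=t_j$. Choose a lift $y$ of $\trop t$ with $Q(y)=\frac14\vo(t)$, and let $z$ be the point of the skeleton with $\trop z+\kappa=-y/2$. By (U4), both $\lambda(z)$ and $\lambda(z+t)$ are at most $\frac18Q(y)$. Taking valuations in \eqref{eq:riemann} at $z$, and using $\lambda\geq0$, we get
\[
\min_m\big(\lambda(t_m)+2\lambda(t_m+t)\big)\leq g\,v(2)+\tfrac18\vo(t).
\]
For $t=0$ this is (1). In general it gives $\delta_A(t)\leq\vo(t)+g\,v(256)$.

On the other hand, (U4) and the subadditivity of $\Psi$ give $\lambda(t_m)+\lambda(t_m+t)\geq\frac18\vo(t)$ for all $m$. So $\delta_A(t)\geq\vo(t)-16\mu(A)$, and $16\mu(A)\leq g\,v(256)$ by (1).
\end{proof}

\section{Proofs}\label{sec:proofs}

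\subsection{Adapted period matrices}

\begin{notation}
We call $\tau$ \emph{adapted} if $\theta_0(\tau)\neq0$ and the numbers
\[
x_a(\tau)=\frac{\theta_{a,0}(\tau)}{2\,\theta_0(\tau)}\qquad(0\neq a\in\F_2^g)
\]
are integral. For $a\neq0$, the symbol $\sum'$ denotes a sum over the unordered pairs $\{c,c+a\}$ not containing $0$.
\end{notation}

Suppose that $\theta_0(2\tau)\neq0$, and put $x_a=x_a(2\tau)$. Setting $z=w=0$ in \eqref{eq:add} gives
\begin{align}
\theta_{0,b}(\tau)^2&=\theta_0(2\tau)^2\Big(1+4\sum_{c\neq0}(-1)^{b\cdot c}x_c^2\Big),\label{eq:down0}\\
\theta_{a,b}(\tau)^2&=4\,\theta_0(2\tau)^2\Big(x_a+2\sum\nolimits'(-1)^{b\cdot c}x_cx_{c+a}\Big)\qquad(a\neq0,\ a\cdot b=0).\label{eq:down1}
\end{align}
The following is immediate from these formulae.

\begin{lemma}\label{lem:descent}
If $2\tau$ is adapted then so is $\tau$, and $v(\theta_0(\tau))=v(\theta_0(2\tau))$. For $A_\tau$ we then have $S=\{(0,b):b\in\F_2^g\}$, and $v_m\geq v(256)$ for $m\notin S$.
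\end{lemma}

\begin{lemma}\label{lem:exists}
If $v_m<v(256)$ for at most $2^g$ characteristics $m$, then $A$ has an adapted period matrix.
\end{lemma}

\begin{proof}
Fix $m_0\in S$, and let $u_m\in\bar\F_2$ be the reduction of $\theta_m^8/\theta_{m_0}^8$. Thus $u_m\neq0$ exactly when $m\in S$. Take all $b_i$ equal in \eqref{eq:quartic}, divide by $\theta_{m_0}^4$, reduce, and square. We find that $\sum_au_{a,b}$ is independent of $b$. This holds for every period matrix. So for every maximal isotropic $W\subset A[2]$, the sums of $u$ over the $2^g$ cosets of $W$ are all equal.

There are $2^g+1$ maximal isotropic subgroups meeting pairwise in $0$, namely the $\F_{2^g}$-lines in $\F_{2^g}^2$ with the form $\mathrm{Tr}\circ\det$. As $|S|\leq2^g$, one of them satisfies $(m_0+W)\cap S=\{m_0\}$. For this $W$ the common sum is non-zero. Hence each of the $2^g$ cosets of $W$ meets $S$. It follows that each meets $S$ exactly once, and that $v_m\geq v(256)$ for $m\notin S$.

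Choose $\tau$ with $W=\{t_{a,0}\}$. Exactly one characteristic $(a_0,0)$ lies in $S$. Applying \eqref{eq:perm} with the diagonal matrix with entries $a_0$, we may assume $a_0=0$. Then $\tau$ is adapted.
\end{proof}

To pass from $\tau$ to $2\tau$ one has to extract $2^g-1$ square roots, and for $g\geq3$ not every choice of signs gives theta constants. The content of the next lemma is that the $2$-adically natural choice does.

\begin{lemma}\label{lem:ascent}
Let $\tau$ be adapted. There is an integral symmetric matrix $C$ with even diagonal such that, with $\tau'=(\tau^{-1}+C)^{-1}$, the matrix $2\tau'$ is adapted.
\end{lemma}

\begin{proof}
Put $\rho=\tau/2$ and $r_b=\theta_{0,b}(\rho)/\theta_0(\rho)$. By \eqref{eq:down0} for $\rho$ we have $r_b^2\equiv1\bmod8$. The two factors $r_b\pm1$ differ by $2$, so there is a unique sign $\epsilon(b)$ with $r_b\equiv\epsilon(b)\bmod4$.

We first arrange that $\epsilon=1$. By \eqref{eq:down1}, $\theta_{a,b}(\rho)/\theta_0(\rho)\equiv0\bmod2$ whenever $a\neq0$. So \eqref{eq:quartic} gives $\prod r_{b_i}\equiv\prod r_{b_i+e}\bmod16$, and therefore
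\[
\prod_{i=1}^4\epsilon(b_i)=\prod_{i=1}^4\epsilon(b_i+e)\qquad\text{whenever }\sum b_i=0 .
\]
Write $\epsilon=(-1)^q$. The second differences of $q$ are constant and $q(0)=0$, so $q$ is a polynomial of degree at most $2$ without constant term. Hence $q(b)\equiv\frac12b^TCb\bmod2$ for an integral symmetric $C$ with even diagonal. Define $\tau'$ using this $C$ and put $\rho'=\tau'/2$, so that $\rho'^{-1}=\rho^{-1}+2C$. Poisson summation gives
\[
\theta_{0,b}(\rho)=\det(\rho/i)^{-1/2}\sum_{u\in\Z^g+b/2}\exp(-\pi i\,u^T\rho^{-1}u).
\]
Replacing $\rho$ by $\rho'$ multiplies each term of the sum by $(-1)^{q(b)}$, and so it multiplies $r_b$ by $\epsilon(b)$. By \eqref{eq:perm}, $\tau'$ is still adapted. We may therefore replace $\tau$ by $\tau'$ and assume that $r_b\equiv1\bmod4$ for all $b$. It remains to show that $2\tau$ is then adapted.

In the group algebra $\bar K[\F_2^g]$ consider $Z=\sum_c\theta_{c,0}(2\tau)[c]$. Its value at the character $c\mapsto(-1)^{b\cdot c}$ is $Z(b)=\theta_{0,b}(\rho)$, as one sees by splitting the series for $\theta_{0,b}(\rho)$ according to $u\bmod 2$. With $x_a=x_a(\tau)$, formula \eqref{eq:add} gives
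\[
Z^2=\theta_0(\tau)^2\Big(1+4\sum_{a\neq0}x_a^2[a]\Big).
\]
By Hensel's lemma the system
\[
y_a+2\sum\nolimits' y_cy_{c+a}=x_a^2\Big(1+4\sum_{c\neq0}y_c^2\Big)\qquad(a\neq0)
\]
has an integral solution. Put $Z'=1+2\sum_{a\neq0}y_a[a]$. The system says that $Z'^2$ is a non-zero scalar multiple of $Z^2$. So $Z'(b)/Z'(0)=\pm r_b$ for every $b$. Since $Z'(0)$ is a unit and $Z'(b)\equiv Z'(0)\bmod4$, the sign is always $+$. Hence $Z$ is a scalar multiple of $Z'$, and $x_a(2\tau)=y_a$ is integral.
\end{proof}

\begin{remark}\label{rem:labels}
In Lemma \ref{lem:ascent}, $\tau'$ is another period matrix of $A_\tau$. By \eqref{eq:perm}, the change preserves the points $t_{a,0}$ and the numbers $v_{a,0}$. With Lemma \ref{lem:descent} this shows that $v_{0,0}=0$ for every adapted $\tau$.
\end{remark}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:inv}}

\begin{lemma}\label{lem:sufficient}
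If $A$ has an adapted period matrix then $A$ is potentially ordinary. If $A=A_\tau$ with $2\tau$ adapted, then $G=G_\tau$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ascent} we may assume that $A=A_\tau$ with $2\tau$ adapted. By \eqref{eq:add},
\[
\theta_{a,0}(z,\tau)^2=\sum_c\theta_{c+a,0}(2\tau)\,X_c(z).
\]
After division by $\theta_0(2\tau)$, the matrix of coefficients is congruent to the identity modulo $2$. Therefore
\[
\min_a2\,v(\theta_{a,0}(z,\tau))=v(\theta_0(2\tau))+\min_cv(X_c(z)).
\]
Now $X_c$ is the pullback of $\theta_{c,0}(\,\cdot\,,2\tau)$ by $F$. Taking the infimum over $z$ and using Lemma \ref{lem:translate}, we get $2\alpha(\tau)=v(\theta_0(2\tau))+\alpha(2\tau)$. By Remark \ref{rem:labels} and Lemma \ref{lem:descent},
\[
\mu(A_{2\tau})=v(\theta_0(2\tau))-\alpha(2\tau)=2\big(v(\theta_0(\tau))-\alpha(\tau)\big)=2\mu(A).
\]
The variety $A_{2\tau}$ again has an adapted period matrix, so this can be repeated indefinitely. As $\mu$ is bounded by Lemma \ref{lem:bounds}, we conclude that $\mu(A)=0$.

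Thus $\lambda(0)=0$, and by \eqref{eq:coset} the function $\lambda$ vanishes on $A^1$. So every $t_m\in G$ has $v_m=0$, and Lemma \ref{lem:descent} gives $G\subseteq G_\tau$. The formal group therefore has height at most $g$. By (U1), $A$ is potentially ordinary and $G=G_\tau$.
\end{proof}

\begin{lemma}\label{lem:weak}
Suppose that $A_\tau$ is potentially ordinary and that $G=G_\tau$. Then $S=\{(0,b):b\in\F_2^g\}$.
\end{lemma}

\begin{proof}
Put $\rho=\tau/2$. The isogeny $A_\tau\to A_\rho$, $z\mapsto z$, maps $G_\tau$ onto $G_\rho$. As $A_\rho$ is potentially ordinary, it follows that $G_\rho=A_\rho^1[2]$. We use \eqref{eq:add} for $\rho$, so that $X_c$ is the pullback of $\theta_{c,0}(\,\cdot\,,\tau)$ by $F:A_\rho\to A_\tau$.

We claim that averaging over $G_\rho$ does not decrease $\inf_zv(s(z))$, for any section $s$ of $F^*L_0$. On a coset of $A^1_\rho$, trivialise $F^*L_0$ by the pullback of a generator as in (U2). This trivialisation is $G_\rho$-invariant. By (U1), $s$ becomes a bounded function on $\hat{\mathbb G}_m^g$, on whose coordinates $T_i$ the group $G_\rho$ acts by signs. The ring $\mathcal O_{\C_2}[[T_1-1,\dots,T_g-1]]$ is free over $\mathcal O_{\C_2}[[T_1^2-1,\dots,T_g^2-1]]$, with basis the squarefree monomials in the $T_i$. Averaging is the projection onto the summand spanned by $1$, so it preserves integrality. This proves the claim.

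Fix $w$ and take $s(z)=\theta_0(z+w,\rho)\theta_0(z-w,\rho)=\sum_cX_c(z)X_c(w)$. Its average is $X_0(z)X_0(w)$. Letting $z$ and $w$ vary, we get $\alpha(\tau)\geq\alpha(\rho)$. Putting $z=0$ instead gives $\theta_0(w,\rho)^2=\sum_c\theta_{c,0}(\tau)X_c(w)$, whence
\[
2\alpha(\rho)\geq\min_cv(\theta_{c,0}(\tau))+\alpha(\tau).
\]
Together these show that $\min_cv(\theta_{c,0}(\tau))\leq\alpha(\tau)$, that is, $\mu(A_\tau)=0$.

By \eqref{eq:coset}, the non-empty set $S$ is therefore stable under $G_\tau$. For $a\neq0$ the orbit $\{(a,b):b\in\F_2^g\}$ contains an odd characteristic, whose theta constant is zero. So $S$ is the orbit with $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $v_m<v(256)$ for at most $2^g$ characteristics. By Lemmas \ref{lem:exists} and \ref{lem:ascent} we can write $A=A_\tau$ with $2\tau$ adapted. Lemmas \ref{lem:descent} and \ref{lem:sufficient} then show that $A$ is potentially ordinary, and they give the last sentence of the theorem.

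Conversely, let $A$ be potentially ordinary and let $k\geq1$. By (U1) there is a period matrix $\tau$ with $A^1[2^{k+1}]=2^{-k-1}\Z^g/\Z^g$. The isogeny $F^k$ maps this group onto $G_{2^k\tau}$, so Lemma \ref{lem:weak} applies to $2^k\tau$. Write
\[
r(\sigma)=\min_{a\neq0,\,b}v\big(\theta_{a,b}(\sigma)/\theta_0(\sigma)\big).
\]
Then $r(2^k\tau)>0$. Whenever $r(2\sigma)>0$, formulae \eqref{eq:down0} and \eqref{eq:down1} give $r(\sigma)\geq\frac12(v(2)+r(2\sigma))$. Hence $r(\tau)\geq(1-2^{-k})v(2)$. So at most $2^g$ characteristics have $v_m<(1-2^{-k})v(256)$. This statement does not involve $\tau$, and we let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inv}]
Consider the Newton polygon of $\sum s_kT^k=\prod_m(1+\theta_m^8T)$. By Theorem \ref{thm:main}, $A$ is potentially ordinary exactly when the first $N$ slopes are equal and the others exceed them by at least $v(256)$. This requires $s_N\neq0$. Scale the $\theta_m^8$ so that $v(s_N)=0$. The condition then says that $v(s_k)\geq\max(k-N,0)v(256)$ for all $k$.
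\end{proof}

\subsection{The special fibre}
For a function $w:\F_2^g\setminus\{0\}\to[0,\infty]$, let $\bar w(a)$ be the least value of $\sum w(a_i)$ over all decompositions $a=\sum a_i$ into non-zero elements. Thus $d=\bar n$. For adapted $\tau$ put $w_\tau(a)=v(x_a(\tau))$.

\begin{lemma}\label{lem:double}
If $2\tau$ is adapted then $\bar w_{2\tau}=2\bar w_\tau$. If $\tau$ is adapted, then the points $t_{a,0}$ represent $A_\tau[2]/G$, and $d(t_{a,0})=8\bar w_\tau(a)$.
\end{lemma}

\begin{proof}
By Remark \ref{rem:labels} we may assume for both assertions that $2\tau$ is adapted. Then $G=G_\tau$. Put $w=w_{2\tau}$ and $x_a=x_a(2\tau)$. For $a\neq0$ and $a\cdot b=0$, let $w(a,b)$ be the valuation of the bracket in \eqref{eq:down1}. Each term $2x_cx_{c+a}$ there has valuation at least $v(2)+\bar w(a)$. Therefore $w(a,b)\geq\bar w(a)$, with equality whenever $w(a)=\bar w(a)$.

In a decomposition which attains a finite value $\bar w(a)$, every summand satisfies $w(a_i)=\bar w(a_i)$. It follows that $\overline{w'}=\bar w$ for each of the two functions $w'(a)=w(a,0)$ and $w'(a)=\min_bw(a,b)$. By \eqref{eq:down0} and \eqref{eq:down1}, the first is $2w_\tau(a)$ and the second is $\frac14n(t_{a,0})$.
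\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibre}]
For potentially ordinary $A$ put $E(A)=\max_t|d(t)-\vo(t)|$. We first bound $E(A)$ uniformly. Fix $m_0\in S$. For any $m$, the decomposition $t=(m-m_0)+(m+t-m_0)$ shows that $d(t)\leq v_m+v_{m+t}$. So by Lemma \ref{lem:bounds},
\[
d(t)\leq\delta_A(t)\leq\vo(t)+g\,v(256).
\]
For $t\notin G$ we have $\delta_A(t)\leq n(t)+v(256)$, and so $\vo(t)\leq n(t)+(g+1)v(256)$. As $n\geq0$, the value $d(t)$ is attained by a decomposition into independent elements, which has at most $g$ terms. Since $\vo$ is subadditive, we obtain $E(A)\leq g(g+1)v(256)$.

By Theorem \ref{thm:main} and Lemmas \ref{lem:exists} and \ref{lem:ascent}, we can write $A=A_\tau$ with $2\tau$ adapted. The isogeny $F$ sends the point $t_{a,0}$ of $A_\tau$ to the point $t_{a,0}$ of $A_{2\tau}$. Its kernel is $G$, which is killed by $\trop$. So $F$ doubles $\vo(t_{a,0})$ by \eqref{eq:isog}, and it doubles $d(t_{a,0})$ by Lemma \ref{lem:double}. Hence $E(A_{2\tau})=2E(A)$. As $A_{2\tau}$ is again potentially ordinary and $E$ is bounded, $E(A)=0$.

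Finally, $\vo(t)=0$ exactly when $\bar t=0$, and $d(t)=0$ exactly when $t$ lies in the span of the zeros of $n$. This gives the rank of $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
The monodromy pairing is $Q(y)=\sum_e\ell_ey_e^2$. A cycle modulo $2$ is an edge-disjoint union of circuits, so it has a lift with coefficients in $\{0,\pm1\}$. Hence
\[
\vo(t)=\sum_e\tfrac12\big(1-\chi_e(t)\big)\ell_e ,
\]
and the formula for $\ell_\chi$ follows from Theorem \ref{thm:fibre} by Fourier inversion.

The component group is the discriminant group of $Q$. By the matrix-tree theorem its order is $\sum_T\prod_{e\notin T}\ell_e$, summed over the spanning trees $T$ of $\Gamma$. A set of edges is the complement of a spanning tree exactly when its characters $\chi_e$ form a basis of the dual of $H_1(\Gamma,\F_2)$. Grouping the edges by their characters gives the result.
\end{proof}

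\subsection{The root number}

\begin{proof}[Proof of Proposition \ref{prop:root}]
Put $\vartheta(\tau)=2^{-g}\sum_b\theta_{0,b}(\tau)^4$ and $h(\tau)=\theta_0(2\tau)^2$. These are the theta series of the root lattices $D_4$ and $A_1\oplus A_1$. So $\vartheta$ is a modular form of weight $2$ for $\Gamma_0(2)$, and $h$ is a modular form of weight $1$ for $\Gamma_0(4)$ with character $\chi_{-4}\circ\det$; see \cite{And}. Both have rational Fourier coefficients. By the $q$-expansion principle \cite[Chapter V]{FC}, they are defined over $\Q$ as functions of triples $(A,\iota,\omega)$, where $\iota$ is an isotropic embedding in $A$ of $\mu_2^g$, respectively $\mu_4^g$. The value of $\vartheta$ depends only on the image of $\iota$. As $G$ is Galois stable, $D=\Omega^{-2}\vartheta(\tau)$ lies in $K$ and is independent of the choice of $\tau$.

By (U1) we may choose $\tau$ with $A^1[4]=\frac14\Z^g/\Z^g$. Then $G_{2\tau}$ is the kernel of reduction on $A_{2\tau}[2]$, so $2\tau$ is adapted by Lemma \ref{lem:weak} and Theorem \ref{thm:main}. Let $U=T_2A/T_2A^1$, so that $T_2A^1\cong U^\vee(1)$. Galois acts on the embeddings $\mu_4^g\cong A^1[4]$ through $U^\vee/4U^\vee$. It therefore acts on the non-zero number $H=\Omega^{-1}h(\tau)$ through the character $\chi_{-4}\circ\det U$. By \eqref{eq:down0},
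\[
D=H^2\Big(1+16\sum_{c\neq0}x_c(2\tau)^4\Big).
\]
The bracket lies in $1+16\mathcal O_K$, so it is a square in $K$. Inertia acts on $U$ through a finite group, and hence on $\det U$ through $\{\pm1\}\subset\Z_2^\times$. By local class field theory, $(\det U)(-1)=(-1,D)_K$.

The root number can be computed from the Weil--Deligne representation attached to $T_2A$, whose semisimplification is that of $U\oplus U^\vee(1)$. By the standard formulae (see \cite{Sab}), the semisimple part contributes $(\det U)(-1)$. The monodromy operator contributes the determinant of $-\mathrm{Frob}$ on the inertia invariants of $Y$. Since Frobenius has finite order on this lattice, that determinant is $(-1)^s$.
\end{proof}

\subsection{Non-ordinary reduction}

\begin{proof}[Proof of Proposition \ref{prop:general}]
By \eqref{eq:isog} we have $\vo(\phi t)\leq2^k\vo(t)$ for every $\phi$, and by (U3) equality holds for some $\phi$. Now apply Lemma \ref{lem:bounds}(2) to each $A'$ and divide by $2^k$.
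\end{proof}

\end{document}
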